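# Reverse isoperimetric inequalities and the size of Weinstein neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to Groman and Solomon's reverse isoperimetric inequality. If the inequality holds with constant $K$, in a form that tolerates non-holomorphic errors, then the Lagrangian has standard neighbourhoods of every radius below $1/K$. Minimising $K$ over almost complex structures gives exactly the reciprocal of the Weinstein radius. We deduce a sharp quantitative Weinstein neighbourhood theorem. We also show that the real locus of every smooth real projective variety has a standard neighbourhood as wide as that of $\mathbb{RP}^n\subset\mathbb{CP}^n$.

**Contents**

I. Introduction
II. From the inequality to a neighbourhood
III. Sharp radii
IV. Proof of Proposition II.9

## I. Introduction

The reverse isoperimetric inequality bounds the boundary of a holomorphic curve by its area. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, let $J$ be a compatible almost complex structure, and let $L\subset X$ be a closed Lagrangian submanifold. Groman and Solomon [GS14] showed that $J$-holomorphic curves $u:(\Sigma,\partial\Sigma)\to(X,L)$ satisfy
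$$\operatorname{Length}(\partial u)\le K\cdot\operatorname{Area}(u)\tag{1}$$
in the metric $\omega(\cdot,J\cdot)$. Duval [Du16] found a proof by plurisubharmonic functions, in which $K$ does not depend on the topology of $\Sigma$. His method was carried over to polygons by Abouzaid [Ab21] and by Chassé, Hicks and Nho [CHN23]. The inequality makes Floer theory converge for non-unitary local systems, and a smaller $K$ gives a larger domain of convergence.

It is therefore natural to ask what the best constant measures. Groman and Solomon obtained an invariant of $L$ by minimising a normalised constant over $J$, and computed it for $\mathbb{RP}^n\subset\mathbb{CP}^n$. Chassé, Hicks and Nho point out that $K$ should roughly reflect the radius of a standard neighbourhood of $L$. One half of this principle is familiar. For a suitable $J$, a curve must spend area to cross a wide neighbourhood, and so holomorphic curves give *upper* bounds on the size of neighbourhoods; see [CM18, STV18].

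In this paper we prove the other half: the inequality produces the neighbourhood, with no loss in the constant. This gives *lower* bounds, and they hold even when the neighbourhood is far wider than any embedded metric tube around $L$.

### Results and strategy of proof

We call an open set $W\subset T^*L$ *standard* in $X$ if there is a symplectic embedding $\phi:W\to X$ such that $\phi(x,0)=x$ and $\phi^{-1}(L)$ lies in the zero section. For a Riemannian metric $g$ on $L$, the *Weinstein radius* $R(L,g)$ is the supremum of those $R$ for which the codisc bundle $D^*_RL$ is standard.

We shall ask that (1) be stable under perturbation of the curve. A *membrane* is a Lipschitz map $u:(\Sigma,\partial\Sigma)\to(X,L)$ from a compact oriented surface, which is smooth near $\partial\Sigma$ and has rank two at almost every point of $\partial\Sigma$. Its *defect* is
$$\operatorname{Def}(u)=\int_\Sigma\frac{dA_u-u^*\omega}{\operatorname{dist}(u,L)}\in[0,\infty],$$
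where $dA_u$ is the area element and $0/0=0$. The defect vanishes for $J$-holomorphic curves. In any oriented coordinates $(s,\tau)$, its numerator is at most $\frac12|\partial_\tau u-J\partial_su|^2\,ds\,d\tau$. Let $K(J)$ be the infimum of those $K\geq 0$ for which there is a constant $C$ such that all membranes satisfy
$$\operatorname{Length}(\partial u)\le K\cdot\operatorname{Area}(u)+C\cdot\operatorname{Def}(u).\tag{2}$$

**Theorem A.** *Let $L$ be a closed Lagrangian in a closed symplectic manifold, and let $g$ be a Riemannian metric on $L$. For every compatible $J$ inducing $g$ on $L$, the constant $K(J)$ is finite, and $D_R^*L$ is standard for all $R<1/K(J)$. Moreover, taking the infimum over all such $J$,*
$$\inf_JK(J)=\frac1{R(L,g)}.$$

Comparing volumes, we get $K(J)^n\ge b_n\operatorname{Vol}(L)/\operatorname{Vol}(X)$ for every $J$, where $b_n$ is the volume of the unit $n$-ball.

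**Remark I.1.** Some form of stability is necessary. Let $X=\mathbb C^2/(\mathbb Z^2+iA\mathbb Z^2)$, where the real matrix $A$ has algebraically independent entries, and let $L=\mathbb R^2/\mathbb Z^2$. This torus has trivial Néron–Severi group, so it contains no closed curve. By Schwarz reflection, $L$ bounds no nonconstant curve. Thus (1) holds with $K=0$, although the Weinstein radius is finite.

Our first application is a quantitative form of Weinstein's theorem.

**Theorem B.** *Let $(X,\omega,J)$ be a complete almost Kähler manifold with sectional curvature at least $-k^2$. Let $L$ be a closed Lagrangian whose normal exponential map embeds the vectors of length less than $\rho$. Then $D^*_RL$ is standard in the $\rho$-neighbourhood of $L$ for every*
$$R<\frac{\tanh(k\rho)}{2k}.$$
*For $k=0$ the bound reads $\rho/2$, and it is optimal in $\mathbb C^n$ for every $n$.*

For real algebraic varieties, no hypothesis on the geometry is needed. Normalise the Fubini–Study metric so that complex lines have area $\pi$ and real lines have length $\pi$. Then the complement of the quadric $\sum z_j^2=0$ in $\mathbb{CP}^n$ is $D^*_{1/2}\mathbb{RP}^n$.

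**Theorem C.** *Let $Y\subset\mathbb{CP}^N$ be a smooth variety defined over $\mathbb R$, and give its real locus the induced metric. Then $D^*_RY(\mathbb R)$ is standard in $Y$ for every $R<1/2$. The constant is optimal among hypersurfaces of any fixed dimension and degree.*

The radius does not depend on the degree of $Y$, on its curvature, or on how close it is to being singular. The theorem has a consequence in which no symplectic geometry appears.

**Corollary D.** *Suppose that $Y$ is covered by complex rational curves of degree at most $d$. Then every component of $Y(\mathbb R)$ contains a nonconstant closed geodesic of length at most $2\pi d$.*

Every hypersurface of degree less than $N$ in $\mathbb{CP}^N$ is covered by lines, so the bound for these is $2\pi$. Quadrics show that it cannot be lowered.

**Remark I.2.** Theorem II.4 is a version of Theorem A for currents. It allows tame $J$, Finsler metrics, and noncompact $X$ and $L$. It therefore applies to singular Lagrangians and to the configurations of [CHN23], with no condition on the intersections; see Remark II.7.

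The model for Theorem A is McDuff and Polterovich's construction of symplectic balls from Seshadri constants [MP94]; see also [WN18]. As they do, we deform the symplectic form so that the desired domain appears at a microscopic scale. Our source of positivity is Sullivan's duality between taming forms and currents [Su76], of a kind that Duval and Sibony [DS95] used for totally real submanifolds. The proof has three steps.

- **II.a.** We express boundary length as the integral of an exact form with a singularity along $L$. This is Duval's argument, written for currents and Finsler metrics.
- **II.b.** We use duality to turn the inequality into a taming form on $X\setminus L$ with that singularity.
- **II.c–II.d.** We smooth the singularity. The resulting form is isotopic to $\omega$, and a very thin tube around $L$ contains the whole codisc bundle.

The passage from membranes to currents uses different techniques, and we leave it to Section IV.

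## II. From the inequality to a neighbourhood

Until Section II.e, $X$ is any symplectic manifold, $L$ is a Lagrangian submanifold that is closed as a subset, and $J$ is tamed by $\omega$. Estimates are uniform over compact subsets of $L$.

### II.a. The local model near the Lagrangian

Identify a neighbourhood of $L$, called the *tube*, with a neighbourhood of the zero section of $TL$. We do so in such a way that the vertical vector $v$ at $(x,0)$ corresponds to $Jv$. When $J$ is compatible, we may use $(x,v)\mapsto\exp_x(Jv)$.

Put $|v|^2=\omega(v,Jv)$, $r=|v|$ and $e=v/r$. The Levi-Civita connection splits a tangent vector of the tube into horizontal and vertical parts, $\xi=(a,b)$, and
$$J\xi=(-b,a)+O(r|\xi|).\tag{3}$$
For a 2-form $\sigma$ and a complex line $\ell$, put $\sigma(\ell)=\sigma(\xi,J\xi)$, where $\xi\in\ell$ satisfies $\omega(\xi,J\xi)=1$. Inequalities between 2-forms always refer to these values.

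To a function $H$ on $TL$ we associate the 1-form $\beta_H(\xi)=H_v(a)$. It is the pull-back of $p\,dx$ by the Legendre map $(x,v)\mapsto(x,H_v)$. Hence $-d\beta_H$ is the pull-back of $\omega_{\rm can}=dx\wedge dp$. We use the pointwise quantity
$$\|H\|=|H_v|+|H_{vx}|+r|H_{vv}|.$$

**Lemma II.1.** *Let $\kappa$ be a function on the tube. Put $\sigma=-d(\kappa\beta_H)$ and $E=(|\kappa|+|d\kappa|)\|H\|$. Then*

1. $\sigma(\xi,J\xi)=\kappa\,\big(H_{vv}(a,a)+H_{vv}(b,b)\big)+O(E|\xi|^2)$;
2. $\sigma(J\cdot,J\cdot)-\sigma=O(E)$ *and* $\sigma=O(E/r)$.

*Proof.* Differentiation gives
$$\sigma(\xi,\xi')=\kappa\,\big(H_{vv}(a,b')-H_{vv}(a',b)\big)+O(E|\xi||\xi'|).$$
The leading term is invariant under $(a,b)\mapsto(-b,a)$. By (3), replacing this map by $J$ causes an error $O(r|\kappa||H_{vv}|)$. ∎

A *Finsler metric* is a function $F$ on $TL$ that is smooth and positive off the zero section, and convex and positively homogeneous of degree one on each fibre. Then $\|F\|$ is bounded. Its codisc bundle is
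$$D_F=\{p\in T^*L: p(v)<F(v)\text{ for all }v\ne0\}.$$
A *cutoff* is a smooth compactly supported function $\psi:L\to[0,1]$. Given $\psi$, we fix a function $\chi(r)\in[0,1]$, equal to $1$ near $0$, such that $\chi\psi$ has compact support in the tube.

**Definition II.2.** A *$J$-current* is a finite positive measure $\mu$ on the bundle of complex lines over $X\setminus L$ such that $T(\sigma)=\int\sigma(\ell)\,d\mu$ satisfies $T(d\gamma)=0$ for all 1-forms $\gamma$ with compact support in $X\setminus L$. We put
$$\operatorname{Area}(T)=T(\omega),\qquad \operatorname{Length}_{\psi F}(\partial T)=\lim_{t\to0}\frac1t\int_{r<t}\psi(x)F(x,e)\,d\mu .$$

A compact holomorphic curve with boundary $c\subset L$ defines a $J$-current. Its length in this sense is at least $\int\psi F(c')$, because $v=\tau c'(s)+O(\tau^2)$ in holomorphic coordinates near the boundary.

**Lemma II.3.** *The limit in Definition II.2 exists and is finite. Let $\beta$ be a smooth 1-form on $X\setminus L$ that vanishes outside a compact subset of $X$. If $\beta=\psi\beta_F+O(r)$ near $L$ and $d\beta\le C\omega$, then*
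$$\operatorname{Length}_{\psi F}(\partial T)=T(d\beta).$$

By Lemma II.1, the form $\beta=\chi\psi\beta_F$ is of this kind. Changing the identification of the tube changes $\beta_F$ by $O(r)$, so the length does not depend on that choice.

*Proof.* Apply $T$ to $d(\kappa(r)\beta)$, where $\kappa$ vanishes near $0$ and is constant for $r\ge t$. Let $\kappa'$ increase to $t^{-1}\mathbf 1_{(0,t)}$. We obtain
$$T\big(\min(r/t,1)\,d\beta\big)=\frac1t\int_{r<t}(\beta\wedge dr)(\ell)\,d\mu.\tag{4}$$
By monotone convergence for $C\omega-d\beta$, the left side tends to $T(d\beta)\in[-\infty,\infty)$ as $t\to0$.

Choose normalised vectors $\xi=(a,b)\in\ell$ measurably. Let $q=|a^\perp|^2+|b^\perp|^2$, where $\perp$ denotes the component orthogonal to $e$. Then
$$(\beta_r\wedge dr)(\ell)=\langle e,a\rangle^2+\langle e,b\rangle^2+O(r),\qquad -d\beta_r(\ell)=q/r+O(1).$$

First take $\beta=\chi\psi\beta_r$ for an arbitrary cutoff. The right side of (4) is bounded below, so $T(d\beta)$ is finite and $\psi q/r$ is integrable. The right side is then also bounded above. Over every compact subset of $L$, it follows that
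$$\frac1t\int_{r<t}q\,d\mu\to0,\qquad \mu(r<t)=O(t).\tag{5}$$

Now let $\beta$ be as in the statement. The normalisation of $\xi$ gives $\langle e,a\rangle^2+\langle e,b\rangle^2=1+O(\sqrt q+r)$. By Euler's identity $F_v(e)=F(x,e)$,
$$(\beta\wedge dr)(\ell)=\psi\,\big(F_v(a)\langle e,a\rangle+F_v(b)\langle e,b\rangle\big)+O(r)=\psi F(x,e)+O(\sqrt q+r).$$
By (5) and the Cauchy–Schwarz inequality, the error contributes $o(1)$ to (4), and the main term stays bounded. ∎

We can now state the general form of our result.

**Theorem II.4.** *Let $F$ be a Finsler metric, $\psi$ a cutoff, $A\subset L$ an open set, and $0<\theta<1$.*

1. *Suppose that $\psi=1$ near $\overline A$ and that, for some tame $J$, every $J$-current satisfies $\operatorname{Length}_{\psi F}(\partial T)\le\operatorname{Area}(T)$. Then $D_{\theta F}|_A$ is standard.*
2. *Suppose that $\operatorname{supp}\psi\subset A$ and that $D_F|_A$ is standard. Then, for some tame $J$, every $J$-current satisfies $\theta\operatorname{Length}_{\psi F}(\partial T)\le\operatorname{Area}(T)$.*

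### II.b. A singular taming form

Let $\Gamma$ be the space of smooth compactly supported 1-forms on $X$ whose pull-back to $L$ vanishes.

**Proposition II.5.** *Suppose that every $J$-current satisfies $\operatorname{Length}_{\psi F}(\partial T)\le\theta\operatorname{Area}(T)$, where $0<\theta<1$. Then there are $\gamma\in\Gamma$ and $\eta>0$ such that*
$$\omega_0:=\omega-d\gamma-d(\chi\psi\beta_F)\ge\eta\,\omega\quad\text{on }X\setminus L.$$

*Proof.* Let $P$ be the bundle of complex lines over all of $X$, and let $\beta=\chi\psi\beta_F$. By Lemma II.1, the function $f(\ell)=-d\beta(\ell)$ has a lower bound $-C<0$. Extend it by $-C$ over $\operatorname{supp}\psi\subset L$, and by $0$ over the rest of $L$. Then $f$ is lower semicontinuous with compact support, so it is an increasing limit of functions $f_j\in C_c(P)$.

Fix $\theta'\in(\theta,1)$. It suffices to find $\gamma\in\Gamma$ with $f-d\gamma\ge-\theta'$. Suppose that there is none. Then, for each $j$, the subspace $d\Gamma\subset C_0(P)$ is disjoint from the nonempty open convex set
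$$O_j=\{h:\inf(f_j+h)>-\theta'\}.$$
The Hahn–Banach theorem gives a nonzero finite measure $\mu_j$ that annihilates $d\Gamma$ and is positive on $O_j$. Since $O_j$ is stable under adding nonnegative functions, $\mu_j$ is a positive measure. We normalise it to have mass one.

Testing on $-f_j-h$, with $h\in C_c(P)$ and $0\le h<\theta'$, gives $\int f_j\,d\mu_j\le-\theta'$. Let $\mu$ be a weak-$*$ limit point of the $\mu_j$. It has mass at most one and annihilates $d\Gamma$. Since the $f_j$ increase, $\int f_i\,d\mu\le-\theta'$ for every $i$. Hence $\int f\,d\mu\le-\theta'$.

We claim that $\mu$ has no mass over $L$. For any cutoff $\psi'$ and small $t$, consider
$$\gamma_t=\chi(r/t)\,\psi'\beta_{r^2/2}\in\Gamma .$$
Since $\beta_{r^2/2}=O(r)$, the forms $d\gamma_t$ are uniformly bounded. They tend to zero off $L$, while over $L$ we have $-d\gamma_t(\ell)=\psi'(|a|^2+|b|^2)$. Dominated convergence proves the claim.

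Thus $\mu$ is a $J$-current of area at most one. By Lemma II.3 its length is $-\int f\,d\mu\ge\theta'>\theta$, which is a contradiction. ∎

### II.c. Smoothing the singularity

Suppose now that $F=F_1+\delta r$, where $F_1$ is a Finsler metric and $\delta>0$. Fix a smooth convex function $h$ with $h(t)=2$ for $t\le1$ and $h(t)=t$ for $t\ge3$. Define
$$H=h(F_1)+\delta\sqrt{1+r^2},\qquad H_\varepsilon(x,v)=\varepsilon H(x,v/\varepsilon).\tag{6}$$
The function $H$ is smooth, $H_{vv}$ is positive definite, $H_v(x,0)=0$, and $H-F$ is bounded. The Legendre map of $H_\varepsilon$ is therefore a diffeomorphism $TL\to D_F$ that fixes the zero section. Moreover $\|H_\varepsilon\|$ is bounded independently of $\varepsilon$.

**Proposition II.6.** *Let $\gamma$ and $\eta$ be as in Proposition II.5. For all small $\varepsilon$, the smooth form*
$$\omega_\varepsilon=\omega-d\gamma-d(\chi\psi\beta_{H_\varepsilon})$$
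*satisfies $\omega_\varepsilon\ge\frac\eta2\,\omega$ on all of $X$.*

*Proof.* Outside the support of $\chi\psi$ there is nothing to prove. We divide this support into three regions, using a large constant $\Lambda$.

*The region $r\ge\Lambda\varepsilon$.* Take $\Lambda$ so large that $F_1\ge3\varepsilon$ here, and put $s=\Lambda^{-2}$. Then
$$G:=H_\varepsilon-(1-s)F=sF_1+\delta m(r),\qquad m(r)=\sqrt{\varepsilon^2+r^2}-(1-s)r .$$
We have $0\le m'\le s$ and $0\le m''\le s/r$. Hence $G_{vv}\ge0$ and $\|G\|\le Cs$. By Lemma II.1,
$$\omega_\varepsilon=(1-s)\omega_0+s(\omega-d\gamma)-d(\chi\psi\beta_G)\ge\big((1-s)\eta-Cs\big)\,\omega,$$
where $C$ is independent of $\varepsilon$ and $\Lambda$. Fix $\Lambda$ so that the coefficient is at least $\eta/2$.

*The region $r\le\Lambda\varepsilon$, $\psi\le\delta_1$.* If $\psi(x)=0$, then $d\psi(x)=0$. Hence $\omega-d\gamma=\omega_0\geq\eta\omega$ along the punctured fibre over $x$, and $\omega-d\gamma\ge\eta\omega$ at $x$ by continuity. By compactness, $\omega-d\gamma\ge\frac34\eta\omega$ in our region when $\delta_1$ and $\varepsilon$ are small.

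Here $\chi=1$, so Lemma II.1 bounds the remaining term of $\omega_\varepsilon$ below by $-C(\psi+|d\psi|)\omega$. This is at least $-\frac14\eta\omega$ for small $\delta_1$. Fix such a $\delta_1$.

*The region $r\le\Lambda\varepsilon$, $\psi\ge\delta_1$.* Here $(H_\varepsilon)_{vv}\ge c/\varepsilon$ for some $c>0$. Lemma II.1 gives $\omega_\varepsilon\ge(c'\delta_1/\varepsilon-C)\omega$ with $c'>0$, which suffices for small $\varepsilon$. ∎

### II.d. Proof of Theorem II.4

*Proof of (1).* Put $F_1=\theta F$. Choose $\delta>0$ such that $F_2=F_1+\delta r$ is at most $\theta_2F$ over $\operatorname{supp}\psi$, for some $\theta_2<1$. Apply Propositions II.5 and II.6 to $F_2$.

We first compare $\omega_\varepsilon$ with $\omega$. Write $\omega-\omega_\varepsilon=d\alpha$ with $\alpha\in\Gamma$. After subtracting the differential of a compactly supported function, we may assume that $\alpha$ vanishes at every point of $L$. The forms $\omega-s\,d\alpha$, $0\le s\le1$, all tame $J$. Moser's argument gives a symplectomorphism $(X,\omega_\varepsilon)\to(X,\omega)$ that fixes $L$ pointwise. It is therefore enough to show that $W=D_{\theta F}|_A$ is standard for $\omega_\varepsilon$.

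Choose a fibrewise convex open set $W'$ with $\overline W\subset W'\Subset D_{F_2}$, whose fibres contain $0$ and lie over $\{\psi=1\}$. Let $\iota_\varepsilon:W'\to TL$ be the inverse of the Legendre map of $H_\varepsilon$. It is $\iota_1$ followed by fibrewise multiplication by $\varepsilon$. For small $\varepsilon$ its image lies in the part of the tube where $\chi=1$, so
$$\iota_\varepsilon^*\omega_\varepsilon=\omega_{\rm can}+\iota_\varepsilon^*(\omega-d\gamma).$$

As $\varepsilon\to0$, the maps $\iota_\varepsilon$ converge smoothly to the projection onto $L$, and $\omega-d\gamma$ pulls back to zero on $L$. The last term thus tends to zero with all derivatives. The radial homotopy formula gives it a primitive that also tends to zero and vanishes at every point of the zero section.

For small $\varepsilon$, the corresponding Moser flow carries $W$ within $W'$ for unit time and fixes the zero section. Its time-one map, followed by $\iota_\varepsilon$, is the required embedding. ∎

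*Proof of (2).* Define $r$ by an auxiliary Riemannian metric on $L$, and give $TL$ the structure $J_0(a,b)=(-b,a)$. Shrink $A$ to be relatively compact. Put $F_1=\theta F$, and choose $\delta$ so that $F_1+\delta r\le F$ over $A$. The Legendre map of $H_\varepsilon$, followed by the given embedding, identifies $TL|_A$ with an open subset of $X$ on which $\omega=-d\beta_{H_\varepsilon}$.

Let $G=\psi\cdot\big(F_1-\varepsilon h(F_1/\varepsilon)\big)$. The form $\beta_G$ equals $\psi\beta_{F_1}$ near $L$. It is supported in the compact set $Q=\{x\in\operatorname{supp}\psi,\ F_1\le3\varepsilon\}$. On $Q$, both $H_\varepsilon$ and
$$H_\varepsilon+G=(1-\psi)\,\varepsilon h(F_1/\varepsilon)+\psi F_1+\delta\sqrt{\varepsilon^2+r^2}$$
have vertical Hessian at least $c/\varepsilon$, while $\|\cdot\|$ stays bounded for both.

By Lemma II.1, for small $\varepsilon$ the form $\omega$ tames $J_0$ on $Q$, and $\omega-d\beta_G$ tames it on $Q\setminus L$. Extend $J_0$ from a neighbourhood of $Q$ to a tame $J$ on $X$. Then $d\beta_G\le\omega$, and Lemma II.3 gives the inequality. ∎

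**Remark II.7.** Let $L_1,\dots,L_m$ be arbitrary closed Lagrangians, and let $Z$ be the union of their pairwise intersections. Theorem II.4 applies to $\bigcup L_i\setminus Z$ inside $X\setminus Z$, where holomorphic polygons define $J$-currents. The best constants for the length away from $Z$ thus measure *pairwise disjoint* standard neighbourhoods of compact pieces of the $L_i\setminus Z$.

These constants are finite for every tame $J$. Indeed, Lemmas II.1 and II.3 applied to $\chi(r/s)\psi\beta_r$ give $s\operatorname{Length}_{\psi r}(\partial T)\le C\mu(r<s)$ for small $s$. This is the inequality of [CHN23], without the hypothesis that the intersections be locally standard.

### II.e. Proof of Theorem A

Now let $X$ and $L$ be closed, and let $J$ be compatible. We take $\psi=1$ and measure length with $F=r$. Let $K_c(J)$ be the least constant such that all $J$-currents satisfy $\operatorname{Length}(\partial T)\le K_c(J)\operatorname{Area}(T)$. It is finite by Lemma II.3.

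**Proposition II.8.** $K(J)\le K_c(J)$.

*Proof.* Let $K>K_c(J)$, and apply Propositions II.5 and II.6 to $F=r/K$.

Write an oriented orthonormal pair in $TX$ as $(\xi_++\xi_-,\,J\xi_+-J\xi_-)$. The value of $\omega$ on it is $1-2|\xi_-|^2$. The value of $\omega_\varepsilon$ on it is
$$\omega_\varepsilon(\xi_+,J\xi_+)-\omega_\varepsilon(\xi_-,J\xi_-)+\big[\omega_\varepsilon(\xi_-,J\xi_+)-\omega_\varepsilon(\xi_+,J\xi_-)\big].$$
The bracket vanishes for $J$-invariant forms, so it is $O(|\xi_+||\xi_-|)$ by Lemma II.1(2). The first term is at least $\frac\eta2|\xi_+|^2$, and the second is $O(|\xi_-|^2/\operatorname{dist}(\cdot,L))$. Hence every membrane $u$ of finite defect satisfies
$$u^*\omega_\varepsilon\ge-C\,\frac{dA_u-u^*\omega}{\operatorname{dist}(u,L)}$$
almost everywhere, with $C$ independent of $\varepsilon$ and $u$. By Stokes' theorem, $\int u^*\omega_\varepsilon=\int u^*\omega$. So, for any measurable $\Sigma'\subset\Sigma$,
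$$\int_{\Sigma'}u^*\omega_\varepsilon\le\operatorname{Area}(u)+C\operatorname{Def}(u).\tag{7}$$

Choose oriented collar coordinates $(s,\tau)$ and let $c(s)=u(s,0)$. We have $\operatorname{dist}(u,L)=O(\tau)$, and the defect is finite. The tangent plane at each boundary point of rank two is therefore a positively oriented complex line. Thus, for almost every $s$, we have $v=\tau b(s)c'(s)+O(\tau^2)$ with $b(s)>0$.

Take $\Sigma'=\{\tau\le\Lambda\varepsilon\}$. By Stokes' theorem and dominated convergence, the left side of (7) tends to
$$\int H_v\big(c,\Lambda bc'\big)(c')\,ds$$
as $\varepsilon\to0$. As $\Lambda\to\infty$, this tends to $\int F(c')\,ds=\operatorname{Length}(\partial u)/K$. This proves (2). ∎

**Proposition II.9.** $K_c(J)\le K(J)$.

This is proved in Section IV.

*Proof of Theorem A.* The two propositions give $K(J)=K_c(J)<\infty$. By Theorem II.4(1), $D^*_RL$ is standard for $R<1/K(J)$.

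Conversely, suppose that $D_R^*L$ is standard, and let $0<R'<R''<R$. Identify $T^*L$ with $TL$ using $g$, so that $\omega=-d(r\beta_r)$. Choose a compatible $J$ that equals $(a,b)\mapsto(-b,a)$ on $\{r\le R''\}$. It induces $g$ on $L$. On this set we have $0\le\beta_r\wedge dr\le\omega$, and hence $-d\beta_r=(\omega-\beta_r\wedge dr)/r\ge0$.

Choose a smooth function $f$ with $f(0)=R'$ and $-1\le f'\le0$, vanishing near $R''$. Then
$$\omega-d\big(f(r)\beta_r\big)=(1+f')\,\beta_r\wedge dr-(r+f)\,d\beta_r\ge0.$$
Lemma II.3 gives $R'\operatorname{Length}(\partial T)\le\operatorname{Area}(T)$ for all $J$-currents. So $K(J)\le1/R'$. ∎

## III. Sharp radii

### III.a. Proof of Theorem B

For a 1-form $\alpha$ on an almost Kähler manifold, we have
$$-d(\alpha\circ J)(\xi,J\xi)=\nabla\alpha(\xi,\xi)+\nabla\alpha(J\xi,J\xi).\tag{8}$$
Indeed, the two sides differ by the value of $\alpha$ on $(\nabla_\xi J)J\xi-(\nabla_{J\xi}J)\xi$. This vector vanishes, because $d\omega=0$ implies $\nabla_{J\xi}J=-J\nabla_\xi J$ [MS12, Appendix C.7].

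Let $U$ be the open $\rho$-neighbourhood of $L$. On $U$ we have $r=\operatorname{dist}(\cdot,L)$. Given $y\in U\setminus L$, continue the normal geodesic through $y$ to a point $z$ with $r(z)=\rho'\in(r(y),\rho)$. Then $r\ge\rho'-\operatorname{dist}(z,\cdot)$, with equality at $y$. Apply the Hessian comparison theorem and let $\rho'\to\rho$. This gives
$$\operatorname{Hess}r\ge-k\coth\big(k(\rho-r)\big)\,\big(\langle\cdot,\cdot\rangle-dr^2\big).$$

Choose a smooth function $f$ on $[0,\rho]$, vanishing near $\rho$, such that
$$0\le f(r)\le\frac{\sinh k(\rho-r)}{k},\qquad f'\ge-\cosh k\rho .$$
We may take $f(0)$ arbitrarily close to $\sinh(k\rho)/k$. Then $\nabla(f(r)\,dr)\ge-\cosh(k\rho)\langle\cdot,\cdot\rangle$. By (8), the form $\beta=f(r)\,dr\circ J$ satisfies $d\beta\le2\cosh(k\rho)\,\omega$. By (3), it equals $f(0)\beta_r+O(r)$.

Lemma II.3 now gives, for every $J$-current in $U$,
$$\frac{\tanh k\rho}{2k}\operatorname{Length}(\partial T)\le\operatorname{Area}(T).$$
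Theorem II.4(1), applied to $U$, produces the neighbourhood. For $k=0$, all these expressions are read as limits.

To prove optimality, let $L\subset\mathbb C^n$ be a product of circles of radius $\rho$. It satisfies the hypothesis, and its displacement energy is at most $\pi\rho^2$. Suppose that $D^*_RL$ is standard, and let $R'<R$. The proof of Theorem A gives a compatible $J$, standard at infinity, for which $R'\operatorname{Length}\le\operatorname{Area}$.

By Chekanov's theorem [Ch98], the displacement energy is at least the infimum of the areas of nonconstant $J$-holomorphic discs on $L$. These areas are multiples of $\pi\rho^2$, so there is a disc of area $\pi\rho^2$. Its boundary is homologically nontrivial in $L$, and hence has length at least $2\pi\rho$. Therefore $R'\le\rho/2$. ∎

### III.b. Proof of Theorem C

We use the Lie norm, which is familiar from the extremal function of the real ball [Lu85]. For $z=x+iy\in\mathbb C^{N+1}$, let $\nu(z)$ be the sum of the singular values of the real matrix with columns $x$ and $y$. Thus
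$$\nu(z)^2=|z|^2+2|x\wedge y|.$$
The sum of the singular values is a norm, and it is unchanged when $z$ is multiplied by a unit complex number. So $\nu$ is a complex norm, and $\log\nu$ is plurisubharmonic.

On $\mathbb{CP}^N$, put
$$w=\frac{|x\wedge y|^2}{|z|^4},\qquad \varphi=\tfrac14\log\big(1+2\sqrt w\big),\qquad\beta=d\varphi\circ J .$$
The function $w$ is smooth and vanishes exactly on $\mathbb{RP}^N$. In our normalisation, $\omega$ has local potential $\frac14\log|z|^2$ for the operator $-d(d(\cdot)\circ J)$. Therefore $\omega-d\beta$ has local potential $\frac12\log\nu$, and $d\beta\le\omega$ off $\mathbb{RP}^N$.

This inequality survives restriction to the complex submanifold $Y$. In the tube around $L=Y\cap\mathbb{RP}^N$ inside $Y$, we have $w=r^2+O(r^3)$. Hence $d\varphi=\frac12dr+O(r)$ and $\beta=\frac12\beta_r+O(r)$. The implied constants depend on $Y$, but they do not enter the conclusion of Lemma II.3. Every current in $Y$ thus satisfies $\frac12\operatorname{Length}(\partial T)\le\operatorname{Area}(T)$, and Theorem II.4(1) applies.

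To prove optimality, let $Y_j\subset\mathbb{CP}^{n+1}$ be smooth real hypersurfaces of degree $d$ that converge to a union of $d$ distinct real hyperplanes. The convergence is smooth away from the intersections, so $\liminf\operatorname{Vol}Y_j(\mathbb R)\ge d\operatorname{Vol}\mathbb{RP}^n$. On the other hand,
$$\operatorname{Vol}Y_j=\frac{d\pi^n}{n!}=d\cdot2^{-n}b_n\operatorname{Vol}\mathbb{RP}^n .$$
The Weinstein radii of the $Y_j(\mathbb R)$ therefore tend to $1/2$. ∎

### III.c. Proof of Corollary D

We combine Theorem C with the neck-stretching argument of Viterbo and Eliashberg [EGH00, §1.7]. When $Y$ is a curve, the claim follows by comparing areas, so assume that $n\geq2$.

Kollár [Ko98, Theorem 4.2.10] and Ruan [Ru99] show that the rational curves of least degree through a very general point of $Y$ give a nonzero genus zero Gromov–Witten invariant with a point constraint. Consequently, for every compatible $J$, each point of $Y$ lies on a nonconstant $J$-holomorphic sphere of area at most $\pi d$.

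Let $L$ be a component of $Y(\mathbb R)$ and let $R<1/2$. Choose a metric $g'$, close to the induced one, whose closed geodesics are nondegenerate. By Theorem C, a neighbourhood of its closed codisc bundle of radius $R$ is standard. Stretch the neck along the boundary of this bundle, and apply the compactness theorem of [BEHWZ03] to spheres through a point of $L$.

The limit has a nonconstant component in $T^*L$, and by exactness this component has a puncture. The limit therefore has a component in $Y\setminus L$ with an end on a closed $g'$-geodesic $c$. By Stokes' theorem, that component has area at least $R\operatorname{Length}(c)$ inside the codisc bundle. Hence $\operatorname{Length}(c)\le\pi d/R$.

Now let $R\to1/2$ and let $g'$ tend smoothly to the induced metric. The lengths are bounded below by the injectivity radius, so a subsequence of these geodesics converges to the required one. ∎

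For $n\ge2$, the quadric $z_0^2=c^2(z_1^2+\dots+z_{n+1}^2)$ is covered by lines. Its real locus is a round sphere whose shortest closed geodesics have length $2\pi/\sqrt{1+c^2}$. Letting $c\to0$ shows that the bound is sharp for $d=1$.

## IV. Proof of Proposition II.9

Suppose that (2) holds with constants $K$ and $C_0$. Let $T$ be a $J$-current, and write $\mathcal L=\operatorname{Length}(\partial T)$. We must show that $\mathcal L\le K\operatorname{Area}(T)$.

If $n=1$, then $T$ is a nonnegative combination of components of $X\setminus L$, and each of these is a holomorphic curve. So assume that $n\ge2$. We approximate $T$ by a surface away from $L$, and then join that surface to $L$ by nearly holomorphic collars. Write $r=\operatorname{dist}(\cdot,L)$ and $S_t=\{r=t\}$.

**Lemma IV.1.** *For every $\delta>0$ there are arbitrarily small $t>0$ with the following property. There exist an integer $N\ge1$ and a Lipschitz map $u_0$ from a compact oriented surface to $\{r\ge t\}$, with boundary in $S_t$, such that*
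$$\operatorname{Area}(u_0)\le N(\operatorname{Area}(T)+\delta),\qquad\operatorname{Def}(u_0)\le N\delta,$$
$$\operatorname{Length}(\partial u_0)\le N(\mathcal L+\delta),\qquad\int_{\partial u_0}\beta_r\ge N(\mathcal L-\delta).$$

*Proof.* Put $m(t)=\mu(r<t)$, so that $m(t)/t\to\mathcal L$. By slicing [Fe69, 4.2.1], for almost every small $t$ the restriction $T_t$ of $T$ to $\{r>t\}$ is a normal current. Its boundary $Z$ lies in $S_t$ and has mass at most $m'(t)$.

Since $\int_0^tm'\le m(t)$, we can choose $t$ arbitrarily small with $\mathbf M(Z)<\mathcal L+\delta$. By Lemma II.3, we also have $Z(\beta_r)=T_t(d(\chi\beta_r))>\mathcal L-\delta$ for small $t$. Finally, $\mathbf M(T_t)=T_t(\omega)$.

We use the following standard consequence of polyhedral approximation and the deformation theorem [Fe69, 4.1.23, 4.2.9, 4.2.24].

> Let $Q$ be a normal current in a compact Riemannian manifold, possibly with boundary. Suppose that $\partial Q$ is given by a Lipschitz singular cycle $z$ with real coefficients. Then there are Lipschitz singular chains $Q_j$ with $\partial Q_j=z$, whose volumes tend to $\mathbf M(Q)$, such that $Q-Q_j=\partial B_j$ with $\mathbf M(B_j)\to0$.

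Apply this first to $Z$ in $S_t$. We get $Z=z+\partial B$, where $B$ has small mass. Then apply it to $T_t-B$ in $\{r\ge t\}$. We obtain a chain with boundary $z$ whose area and $\omega$-area are both arbitrarily close to $T_t(\omega)$. Its defect is at most their difference divided by $t$, and $t$ is now fixed. So the defect is arbitrarily small.

The boundary relation is a system of linear equations with integer coefficients in finitely many unknowns. We may therefore make all the coefficients rational by a small perturbation. Multiply by a common denominator $N$, and glue the simplices along cancelling edges. This gives $u_0$. ∎

Let $V$ be the horizontal lift of $e$. It is tangent to $S_t$, and its flow lines are the lifts $s\mapsto(c(s),tc'(s))$ of unit speed geodesics of $L$. For a Lipschitz curve $z$ in $S_t$, parametrised by arc length, define its *drift* by
$$D(z)=\int|z'-V(z)|\,ds.$$
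Below, $C$ denotes constants that depend only on $(X,L,J)$, while $C_\Lambda$ may also depend on $\Lambda$.

**Lemma IV.2.** *Let $\Lambda$ be large, and let $t$ be small in terms of $\Lambda$. Let $z$ be a loop of length $l$ in $S_t$. One can attach to $z$ either a Lipschitz disc, or a Lipschitz annulus whose other boundary lies in $L$ and near which it is a smooth immersion, so that:*

1. *the area and the defect of the new piece are at most $Cl/\Lambda+C_\Lambda D(z)$;*
2. *its boundary in $L$ has length at least $l-C_\Lambda D(z)$.*

*Proof.* Call $\int dA/r$ the *weighted area*. The defect of a piece is at most twice its weighted area. We begin with three observations, all made in coordinate charts of $TL$.

(a) On $S_t$, the field $V$ has Lipschitz constant at most $C/t$. By Gronwall's inequality, an arc $z_1\subset z$ of length at most $2\Lambda t$ stays within $\exp(C\Lambda)D(z_1)$ of the flow line with the same initial point.

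(b) Consider a short loop of length $l_1$ in $\{t/2\le r\le2t\}$, and cone it to the base point $(x_0,0)$ of one of its points. At cone parameter $\lambda\in(0,1]$, the area element is at most $C\lambda(l_1+t)$, while $r\ge\lambda t/C$. The cone thus has weighted area at most $Cl_1(1+l_1/t)$.

(c) Since $n\ge2$, two unit vectors on $L$ whose base points are a small distance $d$ apart can be joined by a smooth unit speed curve that is geodesic near its ends. We can take it to have length at most $C(t+d)$ and curvature at most $C/t$. We call such a curve a *connector*.

Suppose first that $l<\Lambda t$. In time $l$ the flow line moves a distance at least $l/C$, whereas $z$ closes up. By (a), $l\le C_\Lambda D(z)$. We attach the cone from (b).

Now suppose that $l\ge\Lambda t$. Divide $z$ into arcs of lengths between $\Lambda t$ and $2\Lambda t$. There are at most $l/(\Lambda t)$ of them. Call an arc *good* if it stays within $t/\Lambda$ of the flow line in (a). There are at most $C_\Lambda D(z)/t$ arcs that are not good.

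Replace each arc by its flow line, run for the same time, followed by the lift of a connector to the endpoint of the arc. The result is the lift $\hat c$ of a smooth closed unit speed curve $c$ in $L$, of length at least $l$. A connector has length at most $Ct$ for a good arc, and at most $C_\Lambda t$ otherwise. The connectors thus have total length at most
$$Cl/\Lambda+C_\Lambda D(z).\tag{9}$$

We join $z$ to $\hat c$ one arc at a time, keeping the endpoints fixed. For a good arc, linear interpolation to the flow line has weighted area at most $Ct$. What remains is a loop of length at most $Ct$, and (b) fills it with weighted area at most $Ct$. For any other arc we apply (b) directly, at cost $C_\Lambda t$. The total weighted area is again bounded by (9), and so is the area.

Finally, we join $\hat c$ to $L$ by the collar
$$u(s,\tau)=\big(c(s),\tau c'(s)\big),\qquad0\le\tau\le t .$$
Its area is at most $Ct\operatorname{Length}(c)$. If $\kappa$ denotes the geodesic curvature of $c$, then (3) gives $|\partial_\tau u-J\partial_su|\le C\tau(1+\kappa)$. The defect of the collar is therefore at most
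$$C\iint\frac{\tau^2(1+\kappa)^2}{\tau}\,d\tau\,ds\le C\int t^2(1+\kappa)^2\,ds .$$
The geodesic parts of $c$ contribute at most $Ct^2l$, and the connectors contribute at most $C$ times their length. For $t\le1/\Lambda$, all these terms are bounded as in (9). ∎

*Proof of Proposition II.9.* Fix $\Lambda$, and take $u_0$ from Lemma IV.1 with $t\le\delta$ small in terms of $\Lambda$. On $S_t$ we have $|V|=1+O(t)$ and $\beta_r=\langle V,\cdot\rangle+O(t)$. Hence
$$\int_{\partial u_0}|z'-V|^2\,ds\le(2+Ct)\operatorname{Length}(\partial u_0)-2\int_{\partial u_0}\beta_r=N\cdot o(1),$$
where $o(1)$ tends to zero with $\delta$. The boundary loops of $u_0$ thus have total drift $N\cdot o(1)$ and total length $N(\mathcal L+o(1))$.

Apply Lemma IV.2 to each loop. We obtain a membrane $u$ with
$$\frac{\operatorname{Length}(\partial u)}N\ge\mathcal L-o(1),\qquad\frac{\operatorname{Def}(u)}N\le\frac{C\mathcal L}\Lambda+o(1),$$
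$$\frac{\operatorname{Area}(u)}N\le\operatorname{Area}(T)+\frac{C\mathcal L}\Lambda+o(1).$$
Insert these bounds in (2) and let $\delta\to0$. We get
$$\mathcal L\le K\operatorname{Area}(T)+(K+C_0)\,C\mathcal L/\Lambda .$$
Letting $\Lambda\to\infty$ finishes the proof. ∎

## References

- [Ab21] M. Abouzaid, *Homological mirror symmetry without correction*, J. Amer. Math. Soc. 34 (2021).
- [BEHWZ03] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003).
- [CHN23] J.-P. Chassé, J. Hicks and Y. J. Nho, *Reverse isoperimetric inequalities for Lagrangian intersection Floer theory*, arXiv preprint (2023).
- [Ch98] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998).
- [CM18] K. Cieliebak and K. Mohnke, *Punctured holomorphic curves and Lagrangian embeddings*, Invent. Math. 212 (2018).
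- [Du16] J. Duval, *On a result by Y. Groman and J. P. Solomon*, Math. Ann. 364 (2016).
- [DS95] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).
- [EGH00] Y. Eliashberg, A. Givental and H. Hofer, *Introduction to symplectic field theory*, Geom. Funct. Anal., Special Volume (2000).
- [Fe69] H. Federer, *Geometric Measure Theory*, Springer, 1969.
- [GS14] Y. Groman and J. P. Solomon, *A reverse isoperimetric inequality for J-holomorphic curves*, Geom. Funct. Anal. 24 (2014).
- [Ko98] J. Kollár, *Low degree polynomial equations: arithmetic, geometry and topology*, Progr. Math. 168, Birkhäuser, 1998.
- [Lu85] M. Lundin, *The extremal PSH for the complement of convex, symmetric subsets of $\mathbb R^N$*, Michigan Math. J. 32 (1985).
- [MP94] D. McDuff and L. Polterovich, *Symplectic packings and algebraic geometry*, Invent. Math. 115 (1994).
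- [MS12] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.
- [Ru99] Y. Ruan, *Virtual neighborhoods and pseudo-holomorphic curves*, Turkish J. Math. 23 (1999).
- [STV18] E. Shelukhin, D. Tonkonog and R. Vianna, *Geometry of symplectic flux and Lagrangian torus fibrations*, arXiv:1804.02044.
- [Su76] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).
- [WN18] D. Witt Nyström, *Canonical growth conditions associated to ample line bundles*, Duke Math. J. 167 (2018).
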